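\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

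\begin{document}

\title{Journ\'e's lemma in Besov and Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Journ\'e's lemma asserts that a function which is uniformly smooth along two transverse
foliations with smooth leaves is smooth, even if the foliations are only continuous. We prove
its counterpart in $L^p$. For any finite number of continuous foliations with smooth leaves,
spanning tangent spaces and bounded Jacobians, a function belongs to $B^s_{p,q}$, $H^{s,p}$,
$W^{1,1}$ or $BV$ if and only if it does so along each foliation. No derivative is lost, and the
Jacobians may be merely measurable. In particular, the Hopf argument extends to such families.
Without bounds on the Jacobians, we show that smoothness in the sense of Lusin can still be
tested along the leaves, but that the Hopf argument fails for three absolutely continuous
foliations of the three-torus.
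\end{abstract}

\tableofcontents

\section{Introduction}

The invariant foliations of a hyperbolic dynamical system have smooth leaves, but are usually
no better than H\"older continuous in the transverse directions. The dynamics provides
information on a function along the leaves, which then has to be turned into information on
the ambient manifold. The oldest instance of this is the \textit{Hopf argument}~\cite{Hopf,AS}:
a measurable function which is almost everywhere constant along two transverse absolutely
continuous foliations is locally constant almost everywhere. Another one is
\textit{Journ\'e's lemma}~\cite{Journe}: a function which is uniformly $C^s$, $s\notin\N$, along two
transverse continuous foliations with uniformly smooth leaves is of class $C^s$.

There are two main approaches to regularity results of this kind. Journ\'e interpolates the
function on grids formed by intersections of leaves. This requires pointwise bounds, as well as
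a product structure that three foliations do not have in general. The second approach, due to
de la Llave, Marco and Moriy\'on~\cite{LMM} and to Hurder and Katok~\cite{HK}, consists in
integrating by parts along the leaves and appealing to elliptic regularity or Fourier analysis.
It yields smoothness for any number of foliations, see Rauch and Taylor~\cite{RT} and Fisher,
Kalinin and Spatzier~\cite{FKS}, but it requires the Jacobians of the foliations to be
differentiable along the leaves. This holds for Anosov systems, for which a Sobolev regularity
theory was developed by de la Llave~\cite{dlL01} in the work that is closest to ours.

To our knowledge, the following problem has remained open. Given finitely many absolutely
continuous foliations whose tangent spaces span, does regularity in $L^p$ along the leaves imply
the same regularity in all directions, and what has to be assumed on the Jacobians? For three
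foliations, this includes the question of whether the Hopf argument is valid at all.

Our main result, Theorem~\ref{Th:Main}, gives a positive answer as soon as the Jacobians are
bounded from above and below. It covers Besov and Sobolev spaces, with integer or fractional
regularity, and the endpoint spaces $W^{1,1}$ and $BV$. As consequences, we obtain the Hopf
argument for any number of such foliations and a regularity theorem for cohomological equations
with, for instance, data of bounded variation. On the other hand, absolute continuity alone is
not sufficient. In Theorem~\ref{Th:Example} we construct three transverse absolutely continuous
foliations of $\T^3$ by smooth circles, and a set of intermediate volume which is essentially
saturated by each of them. The case of two foliations is therefore special.

Something does survive without any bound. Theorem~\ref{Th:Lusin} states that a function which is
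$C^s$ along $d$ independent absolutely continuous families of curves in $\R^d$ coincides with a
$C^s$ function outside a set of arbitrarily small measure. The curves may cross each other and
need only cover a measurable set. For two laminations with a product structure, a result of this
type is the non-uniform Journ\'e lemma of de la Llave~\cite{dlL92}.

\subsection*{The argument in a nutshell}

Consider $d$ families of curves with velocities $X_i$ close to the coordinate vectors $e_i$.
Bounded Jacobians provide densities $\rho_i\in[K^{-1},K]$ such that $\Div(\rho_iX_i)=0$. If a set $A$
is a union of curves of each family, then $\Div(\one_A\rho_iX_i)=0$ as well, so that
\[
\int_A\sum_i\rho_i\,\partial_i\phi_i\approx0
\]
for every compactly supported vector field $\phi$. Since the $\rho_i$ are only measurable, we
cannot freeze them. We look instead for a $\phi$ such that $\sum_ia_i\partial_i\phi_i$ is positive
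on $A$ for \textit{all} $a_i\in[K^{-1},K]$. When $\phi$ is a gradient, this follows from an
inequality for Pucci's extremal operator, which can be solved if the complement of $A$ is not too
small. The outcome is a Poincar\'e inequality. The idea of testing a non-negative solution against
a non-divergence elliptic equation is that of Fabes and Stroock~\cite{FS}. See Serre~\cite{Serre}
for divergence-free tensors, and \cite{DPR,BO} for related results on measures that decompose
into curves in several ways.

The Poincar\'e inequality gives compactness in measure. It follows that a function which is close
to a polynomial along most curves is close to a polynomial on most of a ball. We iterate this
statement in the manner of Campanato~\cite{Campanato} and Caffarelli~\cite{Caffarelli}, measuring
errors by quantiles as in Str\"omberg~\cite{Stromberg}. This attaches a polynomial to every point
and every scale. The exponents $p$ and $q$ only enter at the very end, when the differences
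between these polynomials are summed.

Section~\ref{Sec:Prelim} contains the definitions. In Section~\ref{Sec:Main} we state the
regularity theorem, derive its consequences and prove it. Section~\ref{Sec:Lusin} deals with
non-uniform families of curves, and Section~\ref{Sec:Example} with the counterexample.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $m\ge1$ is an integer and $\cP$ is the space of polynomials of degree less than $m$,
in one or in $d$ variables according to the context. Functions are real-valued and Borel. We
write $B(x,r)$ for open balls, $B_r=B(0,r)$, $|A|$ for the Lebesgue measure and $\fint$ for averages.

\subsection{Foliations and function spaces}

\begin{definition}
A \textit{chart of class $C^m$} is a homeomorphism $\Psi$ from an open subset of
$\R^\ell\times\R^{d-\ell}$, with coordinates $(t,w)$, onto an open subset of $\R^d$, such that the
derivatives $\partial_t^\alpha\Psi$, $|\alpha|\le m$, exist and are continuous, and
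$\partial_t\Psi$ is injective. It has \textit{bounded Jacobians} if there is $K\ge1$ such that
$K^{-1}|A|\le|\Psi(A)|\le K|A|$ for all Borel sets $A$.
\end{definition}

The local leaves are the images of the maps $\Psi(\cdot,w)$. A foliation is \textit{absolutely
continuous} if its holonomies between $C^2$ transversals preserve null sets. If these holonomies
have Jacobians that are locally uniformly bounded, then Fubini's theorem provides charts with
bounded Jacobians.

\begin{definition}\label{Def:Spaces}
We denote by $X$ any of the following spaces on $\R^d$, and by $X_t$ the corresponding space of
functions $f\in L^p(\R^\ell\times\R^{d-\ell})$ whose regularity is measured in $t$ only.
\begin{enumerate}
\item[(a)] $X=B^s_{p,q}$ with $0<s<m$, $1\le p<\infty$, $1\le q\le\infty$. Here $f\in X_t$ if
$r^{-s}\omega_m(f,r)$ belongs to $L^q((0,1),dr/r)$, where $\omega_m(f,r)$ is the supremum of
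$\|\Delta_h^mf\|_{L^p}$ over $h\in\R^\ell$ with $|h|\le r$, and $\Delta_hf(t,w)=f(t+h,w)-f(t,w)$.
\item[(b)] $X=H^{s,p}$, the Bessel potential space, with $0<s<m$, $1<p<\infty$. Here
$X_t=L^p(\R^{d-\ell};H^{s,p}(\R^\ell))$.
\item[(c)] $X=W^{1,p}$ with $1\le p<\infty$, or $X=BV$ with $p=1$. Here $f\in X_t$ if $\nabla_tf$ is in
$L^p$, respectively a finite measure. In this case we always set $m=s=1$.
\end{enumerate}
A function belongs to one of these spaces \textit{near} a point if it agrees with an element of
the space on a neighbourhood of that point.
\end{definition}

Let $W^{m,p}_t$ be the space of functions whose $t$-derivatives up to order $m$ are in $L^p$. For
a linear operator $T$ and $0<a\le1$, we have
\begin{equation}\label{Eq:Interp}
\|T\|_{L^p\to L^p}\lesssim1\;,\quad\|T\|_{W^{m,p}\to W^{m,p}_t}\lesssim a
\qquad\Longrightarrow\qquad\|T\|_{X\to X_t}\lesssim a^{s/m}\;.
\end{equation}
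This is real interpolation in case (a) and complex interpolation in case (b), see~\cite{BL}. For
$BV$, it follows by smooth approximation.

Given $\theta\in(0,1)$ and $r_0>0$, we always write $r_k=\theta^kr_0$. Let $\cX$ be the class of
sequences $(g_k)_{k\ge0}$ of non-negative functions such that $(r_k^{-s}g_k)_k$ belongs to
$\ell^q(L^p)$ in case (a), to $L^p(\ell^2)$ in case (b), and to $\ell^\infty(L^p)$ in case (c). For
$X=W^{1,1}$, we also require this sequence to be uniformly integrable. The class $\cX$ is stable
under sums, under transport by a chart with bounded Jacobians, and under the operations
\begin{equation}\label{Eq:Ops}
g_k\mapsto\fint_{B(\cdot,Cr_k)}g_k\;,\qquad
g_k\mapsto\sum_{j\le k}\theta^{\gamma(k-j)}g_j\quad(\gamma>s)\;,\qquad
g_k\mapsto\sum_{j\ge k}g_j\;.
\end{equation}
Indeed, the first one is an average of translates, to which one applies the Fefferman--Stein
maximal inequality in case (b). After multiplication by $r_k^{-s}$, the other two are convolutions
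in $k$ with summable sequences.

We will use the characterisation of $X$ by oscillations, see \cite{Dorronsoro} and
\cite[Sec.~3.5.1 and 5.2.1]{Triebel}. In cases (a) and (b), if $\Omega$ is a ball or the whole
space and $f\in L^p(\Omega)$, then
\begin{equation}\label{Eq:Osc}
f\in X(\Omega)\iff(\one_\Omega\osc_{r_k}f)_k\in\cX\;,\qquad
\osc_rf(x)=\inf_{P\in\cP}\fint_{B(x,r)\cap\Omega}|f-P|\;.
\end{equation}

\begin{lemma}\label{Lemma:Lines}
Let $f\in X_t$, let $e$ be a coordinate vector of $\R^\ell$, and set
\[
o_r(z)=\inf_{P\in\cP}\fint_{-r}^r|f(z+\tau e)-P(\tau)|\,d\tau\;.
\]
Then $(o_{r_k})_k\in\cX$.
\end{lemma}

\begin{proof}
Taking Steklov means in the direction $e$, see \cite[Ch.~6]{DL}, we can write $f=f_0+f_1$ with
$\|f_0\|_{L^p}+r^m\|\partial_e^mf_1\|_{L^p}\lesssim\omega_m(f,r)$. By Taylor's formula,
\[
o_r(z)\lesssim\fint_{-r}^r\big(|f_0|+r^m|\partial_e^mf_1|\big)(z+\tau e)\,d\tau\;.
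\]
This settles case (a) and $BV$. For $W^{1,p}$, we use the same bound with $f_0=0$. In case (b), the
$H^{s,p}(\R)$ norms of the restrictions of $f$ to the lines parallel to $e$ are
$p$-integrable~\cite{Strichartz}, and we apply to each line the norm equivalence underlying
\eqref{Eq:Osc}.
\end{proof}

\subsection{Frames}

We now isolate what is needed from the foliations at one location and one scale. We fix $K\ge1$,
and $\eps$ is always at most $1/4$.

\begin{definition}
An \textit{$\eps$-frame at $(x,r)$} consists of finite measure spaces $(W_i,\nu_i)$ and measurable
maps $\Gamma_i\colon\R\times W_i\to\R^d$, $i=1,\dots,d$, with the following properties.
\begin{enumerate}
\item Every curve $\Gamma_i(\cdot,w)$ is Lipschitz and $|\partial_t\Gamma_i-e_i|\le\eps$.
\item On $B(x,r/\eps)$, the image of $\lambda_i=dt\otimes\nu_i$ under $\Gamma_i$ has a density
$\rho_i$, and
\[
r^{-d}\int_{B(x,r/\eps)}\dist\big(\rho_i,[K^{-1},K]\big)\le\eps\;.
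\]
\end{enumerate}
It is \textit{$\Lambda$-smooth} if, whenever $\Gamma_i(t,w)\in B(x,r/\eps)$, the curve
$\Gamma_i(\cdot,w)$ is $C^m$ on $[t-r,t+r]$ with derivatives of orders $1$ to $m$ bounded by $\Lambda$.
\end{definition}

Given such a frame, we measure how far a function $u$ is from being polynomial along the curves by
\[
D_{x,r}(u)=\sum_ir^{-d}\int_{\Gamma_i^{-1}B(x,r/\eps)}\ \inf_{P\in\cP}
\fint_{-r}^r1\wedge\big|u(\Gamma_i(t+\tau,w))-P(\tau)\big|\,d\tau\,d\lambda_i\;.
\]
Note that $D_{x,r}(u/a)$ is non-increasing in $a>0$. The size of a function on a ball is measured
by the quantile
\[
[u]_{x,r}=\min\big\{a\ge0:\ |\{|u|>a\}\cap B(x,r)|\le2^{-d-2}|B(x,r)|\big\}\;.
\]
Replacing $\Gamma_i$ by $r^{-1}(\Gamma_i(rt,w)-x)$, $\nu_i$ by $r^{1-d}\nu_i$ and $u$ by
$u(x+r\,\cdot)$ produces an $\eps$-frame at $(0,1)$ and preserves both quantities.

Recall the Remez inequality: a polynomial bounded by $1$ on a subset of $B_1$ of measure at least
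$c$ has coefficients bounded in terms of $c$, $d$ and its degree. If $|x-y|\le r$, then
$B(x,r)\cap B(y,r)$ contains a ball of radius $r/2$, at most half of which is covered by the two
exceptional sets. Hence, for $P,Q\in\cP$,
\begin{equation}\label{Eq:Compare}
\max_\alpha r^{|\alpha|}|\partial^\alpha(P-Q)(y)|\lesssim[u-P]_{x,r}+[u-Q]_{y,r}\;,
\qquad|x-y|\le r\;.
\end{equation}
Taking $y=x$ and $Q=u(x)$, we see that at a point $x$ of approximate continuity of $u$,
\begin{equation}\label{Eq:Value}
[u-P_k]_{x,r_k}\to0\qquad\Longrightarrow\qquad P_k(x)\to u(x)\;.
\end{equation}

\section{The regularity theorem}\label{Sec:Main}

\begin{theorem}\label{Th:Main}
Let $X$ be as in Definition~\ref{Def:Spaces}. Let $\Psi_1,\dots,\Psi_N$ be charts of class $C^m$ with
bounded Jacobians, let $x_0=\Psi_j(z_j)$ for all $j$, and assume that the ranges of the maps
$\partial_t\Psi_j(z_j)$ span $\R^d$. Then a function $u$ belongs to $X$ near $x_0$ if and only if
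$u\circ\Psi_j$ belongs to $X_t$ near $z_j$ for every $j$.
\end{theorem}

The leaves may have different dimensions. We assume no joint integrability, and no modulus of
continuity for the tangent spaces.

\begin{remark}
The theorem includes $W^{k,p}$ for integers $1\le k<m$ and $1<p<\infty$. It cannot include $W^{k,1}$
for $k\ge2$, even for the coordinate foliations, by Ornstein's non-inequality~\cite{Ornstein}. If the
tangent spaces are H\"older continuous and the Jacobians are smooth along the leaves, some of the
cases with $p>1$ are accessible to the elliptic methods of \cite{LMM,dlL01,RT}, and we do not claim
those as new.
\end{remark}

\subsection{Two consequences of the regularity theorem}

\begin{corollary}\label{Cor:Hopf}
Consider finitely many foliations of a connected manifold, with charts of class $C^1$ and bounded
Jacobians, whose tangent spaces span at every point. If, for each of them, $u$ agrees almost
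everywhere with a function constant on the leaves, then $u$ is almost everywhere constant.
\end{corollary}

\begin{proof}
By Theorem~\ref{Th:Main}, $v=\arctan u$ is locally in $W^{1,1}$. The chain rule
$\partial_t(v\circ\Psi)=(\nabla v\circ\Psi)\,\partial_t\Psi$ extends from smooth functions to
$W^{1,1}$ since the Jacobians are bounded. Hence $\nabla v$ annihilates all the tangent spaces almost
everywhere.
\end{proof}

\begin{corollary}\label{Cor:Livsic}
Let $f_1,\dots,f_N$ be $C^\infty$ volume preserving diffeomorphisms of a closed manifold $M$. Assume
that each $f_j$ has a dominated splitting $TM=E_j\oplus F_j$ with $E_j$ uniformly contracted, and that
$E_1+\dots+E_N=TM$. Let $X$ be as in Definition~\ref{Def:Spaces}, with $m$ arbitrary. If $u\in L^p(M)$
and $u\circ f_j-u\in X(M)$ for every $j$, then $u\in X(M)$.
\end{corollary}

For a volume preserving Anosov diffeomorphism $f$, this applies to the pair $(f,f^{-1})$. For
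example, an integrable $u$ has bounded variation as soon as $u\circ f-u$ does. Microlocal proofs of
such statements in $L^2$-Sobolev and H\"older spaces are given in \cite{Guillarmou,GBL}.

\begin{proof}
Fix $f=f_j$. The bundle $E_j$ is tangent to a foliation with charts of class $C^\infty$ and bounded
Jacobians~\cite{HPS,PS,BP}. Let $\Psi$ be such a chart, defined near a closed cube, let $\chi$ be a
cutoff function supported in the cube, and set
\[
T_nv=\chi\cdot\Big(v\circ f^n\circ\Psi-\fint v\circ f^n\circ\Psi\,dt\Big)\;.
\]
Since $f$ preserves volume, the $T_n$ are uniformly bounded on $L^p$. There is $\mu<1$ such that the
$t$-derivatives of $f^n\circ\Psi$ of orders $1$ to $m$ are $O(\mu^n)$. Indeed, the first derivative
is contracted, and by the chain rule each higher one satisfies the same recursion up to products of
at least two lower ones. With the Poincar\'e inequality in $t$, this gives
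$\|T_n\|_{W^{m,p}\to W_t^{m,p}}\lesssim\mu^n$. By density, $T_nu\to0$ in $L^p$, so that
\[
T_0u=-\sum_{n\ge0}T_n(u\circ f-u)\;.
\]
The series converges in $X_t$ by \eqref{Eq:Interp}. As the average appearing in $T_0u$ does not
depend on $t$, we get $\chi\cdot(u\circ\Psi)\in X_t$, and Theorem~\ref{Th:Main} applies.
\end{proof}

\subsection{A Poincar\'e inequality}

Let $\cM^-(H)=\inf\{\tr(aH):K^{-1}I\le a\le KI\}$ be Pucci's minimal operator. We use two known
facts, for which we refer to \cite[Thms~2.2 and 3.1]{Sirakov}. First, for bounded $g$, the problem
$\cM^-(D^2v)=g$ in $B_2$, $v=0$ on $\partial B_2$, has a solution with
$\|v\|_{W^{2,d+1}(B_2)}\lesssim\|g\|_{L^\infty}$. The second one is Krylov's quantitative strong
maximum principle: there are $c,\beta_0>0$, depending only on $d$ and $K$, such that
\begin{equation}\label{Eq:Krylov}
\inf_{B_1}v\ge c\,|E|^{\beta_0}
\end{equation}
whenever $E\subset B_1$ and $v\in W^{2,d+1}(B_2)$ satisfies $v\ge0$ and $\cM^-(D^2v)\le-\one_E$.

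\begin{lemma}\label{Lemma:Barrier}
For every $\eta>0$ there are $\kappa,C>0$ with the following property. If $E\subset B_1$ and
$|E|\ge\eta$, there is $\phi\in W_0^{1,2}(B_2;\R^d)$ with $\|\nabla\phi\|_{L^2}\le C$ such that,
almost everywhere on $B_2\setminus E$,
\[
\sum_ia_i\,\partial_i\phi_i\ge\kappa\one_{B_1}\qquad\text{for all }a\in[K^{-1},K]^d\;.
\]
\end{lemma}

\begin{proof}
Set $4b=c\eta^{\beta_0}$ and $\kappa=1\wedge(bd/K)$. Let $v$ solve $\cM^-(D^2v)=\kappa-\one_E$ with
zero boundary values. The function $\tilde v=v+\kappa K(4-|x|^2)/(2d)$ satisfies
$\cM^-(D^2\tilde v)\le-\one_E$ and vanishes on $\partial B_2$, so it is non-negative by the maximum
principle. By \eqref{Eq:Krylov}, we have $\tilde v\ge4b$, and thus $v\ge2b$, on $B_1$.

Let $\beta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,b]$ and to $1$ on $[2b,\infty)$.
Since $W^{2,d+1}\subset C^1$, the vector field $\phi=\beta(v)\nabla v$ has compact support in $B_2$
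and satisfies the required bound. Finally,
\[
\sum_ia_i\partial_i\phi_i=\beta(v)\sum_ia_i\partial_i^2v+\beta'(v)\sum_ia_i(\partial_iv)^2
\ge\beta(v)(\kappa-\one_E)\;,
\]
and $\beta(v)=1$ on $B_1$.
\end{proof}

\begin{proposition}\label{Prop:Poincare}
For every $\eta>0$ there are $\eps,C_\eta>0$ such that, for every $\eps$-frame at $(x,r)$ and every
$v\colon\R^d\to[-\frac\pi2,\frac\pi2]$,
\[
\fint_{B(x,r)}\fint_{B(x,r)}|v(y)-v(z)|\,dy\,dz\le\eta+C_\eta\sum_ir^{-d}\fint_0^r
\int_{\Gamma_i^{-1}B(x,2r)}|\Delta_\tau(v\circ\Gamma_i)|\,d\lambda_i\,d\tau\;.
\]
\end{proposition}

\begin{proof}
We can take $(x,r)=(0,1)$. Denote the sum on the right by $J(v)$. Both $J(v)$ and the left hand side
are the integrals over $a$ of the same quantities for $\one_{\{v>a\}}$. Up to changing $\eta$, it is
therefore enough to show that $|A\cap B_1|\le\eta+C_\eta J(\one_A)$ for every Borel set $A$ such that
$|B_1\setminus A|\ge\eta$.

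Apply Lemma~\ref{Lemma:Barrier} to $E=B_1\setminus A$. By Lipschitz truncation~\cite{AF}, for every
$L\ge1$ there is a vector field $\phi^L$, vanishing outside $B_2$, with Lipschitz constant
$\lesssim L$ and $|\{\phi^L\ne\phi\}|\lesssim L^{-2}$. In particular
$\|\nabla(\phi-\phi^L)\|_{L^1}\lesssim L^{-1}$. Here and below, constants depend on $d,K,\eta$ only.
Set $F_i=\one_A\circ\Gamma_i$ and $\Phi_i=\phi^L_i\circ\Gamma_i$, and let $a_i(y)$ be the point of
$[K^{-1},K]$ nearest to $\rho_i(y)$. Since the image of $\lambda_i$ is absolutely continuous on $B_4$,
the chain rule for $\partial_t\Phi_i$ holds $\lambda_i$-almost everywhere. The two properties of a
frame then give
\begin{equation}\label{Eq:Test}
\kappa|A\cap B_1|\le\sum_i\int_{A\cap B_2}a_i\,\partial_i\phi_i
\le\frac CL+CL\eps+\sum_i\int F_i\,\partial_t\Phi_i\,d\lambda_i\;.
\end{equation}
The measure $\lambda_i$ is invariant under translations in $t$, so that
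\[
\sigma\int F_i\,\partial_t\Phi_i\,d\lambda_i=-\int\Delta_\sigma F_i\;\Phi_i\,d\lambda_i
-\int_0^\sigma\!\!\int\Delta_\tau F_i\;\partial_t\Phi_i\,d\lambda_i\,d\tau\;.
\]
Both $\Phi_i$ and $\partial_t\Phi_i$ are $O(L)$ and vanish almost everywhere outside
$\Gamma_i^{-1}B_2$. Integrating over $\sigma\in[0,1]$, we bound the last sum in \eqref{Eq:Test} by
$CLJ(\one_A)$. It remains to choose $L$ large, and then $\eps$ small.
\end{proof}

\subsection{Approximation by polynomials}

In this subsection we fix $\gamma\in(0,m)$. If $m=1$, we allow any $\gamma>0$.

\begin{lemma}\label{Lemma:Improve}
There are $\theta,\eps\in(0,\frac14]$ and $C_0>0$, depending only on $d,m,K,\gamma$, such that the
following holds for every $\eps$-frame at $(0,1)$. If $[u]_{0,1}\le1$ and $D_{0,1}(u)\le\eps$, then
there is $P\in\cP$, with coefficients bounded by $C_0$, such that $[u-P]_{0,\theta}\le\theta^\gamma$.
\end{lemma}

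\begin{proof}
Let $Q$ be a polynomial of degree less than $m$ in each variable, with $[Q]_{0,1}\le1$. By the Remez
inequality, its coefficients are bounded by some $C_0$. If $P$ is its part of total degree less than
$m$, then $|Q-P|\lesssim\theta^m$ on $B_\theta$, and $Q=P$ if $m=1$. We fix $\theta$ such that
$|Q-P|\le\theta^\gamma/2$ on $B_\theta$ for all such $Q$.

If no $\eps$ works, there are counterexamples $u_n$ for $\eps_n$-frames with $\eps_n\to0$. We reach a
contradiction by showing that a subsequence converges locally in measure to a polynomial $Q$ as
above. We omit the index $n$ from the frames and set $v_n=\arctan u_n$.

\step{Step 1: equicontinuity along the curves.}
For $P\in\cP$ in one variable, $\arctan P$ has total variation at most $\pi m$, however large the
coefficients of $P$ are. Also, $|\arctan a-\arctan b|\le\pi(1\wedge|a-b|)$. Hence, for $\tau\in[0,1]$,
\[
\int_{-1}^0|\Delta_\tau(v_n\circ\Gamma_i)(t+\sigma,w)|\,d\sigma\le\pi m\tau+4\pi\inf_{P\in\cP}
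\fint_{-1}^11\wedge|u_n(\Gamma_i(t+\sigma,w))-P(\sigma)|\,d\sigma\;.
\]
Integrating over $\Gamma_i^{-1}B_{R+2}$, we obtain for every $R$ and all large $n$
\begin{equation}\label{Eq:Equi}
\int_{\Gamma_i^{-1}B_R}|\Delta_\tau(v_n\circ\Gamma_i)|\,d\lambda_i\le C_R\tau+4\pi\eps_n\;.
\end{equation}

\step{Step 2: compactness.}
Fix $\eta>0$ and $r\in(0,1)$. For large $n$, Proposition~\ref{Prop:Poincare} applies at $(x,r)$ for all
$x\in B_{R+1}$. We integrate it over $x$. If $|y-z|\le r$, the set of $x$ such that $y,z\in B(x,r)$ has
measure $\gtrsim r^d$, so that \eqref{Eq:Equi} yields
\[
\limsup_{n\to\infty}\int_{B_R}\Big|v_n(y)-\fint_{B(y,r)}v_n\Big|\,dy\le C_R'(\eta+C_\eta r)\;.
\]
The right hand side can be made arbitrarily small, and for fixed $r$ the averages are uniformly
bounded and uniformly Lipschitz. Thus, along a subsequence, $v_n\to v$ in $L^1_{\rm loc}$ and almost
everywhere. We set $Q=\tan v$, with values in $[-\infty,\infty]$. By Fatou's lemma,
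$|\{|Q|>1\}\cap B_1|\le2^{-d-2}|B_1|$.

\step{Step 3: identification of the limit.}
Let $Z$ be the closure in $[-1,1]^{m+1}\times[-\frac\pi2,\frac\pi2]^{m+1}$ of the set of points
$(\tau_j,\arctan P(\tau_j))_{j=0}^m$ with $P\in\cP$. For a bounded function $h$, and for fixed $i$ and
$R$, set
\begin{align*}
I_n(h)&=\int_{\Gamma_i^{-1}B_R}\int_{[-1,1]^{m+1}}
\dist\big((\tau_j,h(\Gamma_i(t+\tau_j,w)))_j,Z\big)\,d\tau\,d\lambda_i\;,\\
I(h)&=\int_{B_R}\int_{[-1,1]^{m+1}}\dist\big((\tau_j,h(y+\tau_je_i))_j,Z\big)\,d\tau\,dy\;.
\end{align*}
We have $I_n(v_n)\lesssim D_{0,1}(u_n)\to0$. If $h$ is continuous, the properties of a frame give
\[
I(h)\le K\liminf_nI_n(h)\;,\qquad|I_n(h)-I_n(v_n)|\lesssim\|h-v\|_{L^1(B_{R+2})}+o(1)\;.
\]
Letting $h\to v$ in $L^1(B_{R+2})$, we conclude that $I(v)=0$.

Now let $(\tau_j,z_j)_j\in Z$, with $\tau_1,\dots,\tau_m$ distinct and $\tan z_1,\dots,\tan z_m$ finite.
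Then $\tan z_0$ is the value at $\tau_0$ of the Lagrange polynomial through these $m$ points. By
Fubini's theorem, for almost every $y$, the restriction of $Q$ to $y+[-1,1]e_i$ is therefore either
infinite almost everywhere, or equal almost everywhere to an element of $\cP$. These segments
overlap, so the same alternative holds on almost every line parallel to $e_i$.

The set $\{|Q|=\infty\}$ is thus invariant, up to null sets, under all translations. It does not have
full measure, so it is null. Lagrange interpolation in one variable after the other now shows that
$Q$ agrees almost everywhere with a polynomial of degree less than $m$ in each variable.
\end{proof}

From now on, $\theta$ and $\eps$ are those of Lemma~\ref{Lemma:Improve}.

\begin{proposition}\label{Prop:Iterate}
Let $\Lambda>0$ and let $r_0$ be small enough, depending only on $d,m,K,\gamma,\Lambda$. Assume that for
every $k\ge0$ we are given a $\Lambda$-smooth $\eps$-frame at $(x,r_k)$ and a number $G_k>0$ such that
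$D_{x,r_k}(u/G_k)\le\eps/2$. Set
\[
b_k=\theta^{\gamma k}[u]_{x,r_0}+\sum_{j\le k}\theta^{\gamma(k-j)}G_j\;.
\]
Then there are $P_k\in\cP$, with $P_0=0$, such that
\begin{equation}\label{Eq:Iterate}
[u-P_k]_{x,r_k}\le b_k\;,\qquad
\max_\alpha r_k^{|\alpha|}|\partial^\alpha(P_{k+1}-P_k)(x)|\lesssim b_k\;,
\end{equation}
with a constant depending only on $d,m,K,\gamma$.
\end{proposition}

\begin{proof}
Write $|P|=\max_{|\alpha|\ge1}|\partial^\alpha P(x)|$. By the chain rule, the $m$-th derivative of
$P\circ\Gamma_i$ is $O(|P|)$ on the intervals involved in $D_{x,r_k}$. By Taylor's formula, there is
thus $C_1$, depending on $d,m,K,\gamma,\Lambda$, such that for all $a>0$ and $P\in\cP$
\[
D_{x,r_k}\big((u-P)/a\big)\le D_{x,r_k}(u/a)+\frac\eps2\,\frac{C_1r_k^m|P|}a\;.
\]
Given $P_k$, let $a_k$ be the largest of the numbers $[u-P_k]_{x,r_k}$, $C_1r_k^m|P_k|$ and $G_k$. After
rescaling, Lemma~\ref{Lemma:Improve} applies to $(u-P_k)/a_k$. It provides $P_{k+1}$ such that
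\[
[u-P_{k+1}]_{x,r_{k+1}}\le\theta^\gamma a_k\;,\qquad
|\partial^\alpha(P_{k+1}-P_k)(x)|\lesssim a_kr_k^{-|\alpha|}\;.
\]
If $m=1$, then $|P_{k+1}|=0$. Otherwise, since $|\alpha|\le m-1$ and $\gamma<m$,
\[
C_1r_{k+1}^m|P_{k+1}|\le(\theta^m+CC_1r_0)\,a_k\le\theta^\gamma a_k
\]
for $r_0$ small. Hence $a_{k+1}\le\max(\theta^\gamma a_k,G_{k+1})$, and $a_k\le b_k$ by induction.
\end{proof}

\subsection{Proof of the regularity theorem}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
For a cutoff function $\chi$, the operator $u\mapsto\chi\cdot(u\circ\Psi_j)$ is bounded on $L^p$. By the
chain rule and the density of smooth functions, it is also bounded from $W^{m,p}$ to $W^{m,p}_t$.
The necessity of the condition thus follows from \eqref{Eq:Interp}. For the converse, we take
$\gamma\in(s,m)$ in cases (a) and (b), and $\gamma=2$ in case (c).

\step{Step 1: the frames.}
After an affine change of coordinates, we can assume that $x_0=0$ and that for every $i$ there are
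an index $j$ and a coordinate vector $e$ in the $t$-variables of $\Psi=\Psi_j$ such that
$\partial_e\Psi(z_j)=e_i$. Let $K$ bound the Jacobians in these coordinates. This determines $\theta$
and $\eps$. Choose $a>0$, and then a ball $W_i$ around $0$ in $e^\perp\subset\R^d$, so small that
\[
\Gamma_i(t,w)=\Psi(z_j+te+w)\;,\qquad|t|\le a\;,\quad w\in W_i\;,
\]
satisfies $|\partial_t\Gamma_i-e_i|\le\eps$ and $|\Gamma_i(0,w)|\le a/4$, and that $u\circ\Psi$ agrees
with some $f_i\in X_t$ on this box. We equip $W_i$ with the Lebesgue measure, and we continue the
curves with velocity $e_i$ for $|t|>a$.

Points with $|t|\ge a/2$ are mapped outside $B_{a/8}$. On a small ball $B_{2b}$, the image of
$\lambda_i$ is therefore the image of the Lebesgue measure under $\Psi$, and its density lies in
$[K^{-1},K]$. For some $\Lambda$ and all small $r_0$, we have thus obtained a $\Lambda$-smooth
$\eps$-frame at $(x,r_k)$ for all $x\in B_b$ and all $k\ge0$.

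\step{Step 2: local polynomials.}
Let $o^i_r$ be associated with $f_i$ and $e$ as in Lemma~\ref{Lemma:Lines}, and let $O_k$ be the sum
over $i$ of the functions $\one_{B_{2b}}\,o^i_{r_k}\circ\Psi^{-1}$. Then $(O_k)_k\in\cX$, and for $G>0$
\[
D_{x,r_k}(u/G)\le\frac K{G\,r_k^d}\int_{B(x,r_k/\eps)}O_k\;.
\]
For a suitable $C$, Proposition~\ref{Prop:Iterate} therefore applies at every $x\in B_b$ with
\[
G_k(x)=r_k^{m+1}+C\fint_{B(x,r_k/\eps)}O_k\;.
\]
We write $P_{x,k}$ and $b_k(x)$ for the resulting polynomials and bounds. The function
$x\mapsto[u]_{x,r_0}$ is bounded on $B_b$, since $u\in L^p(B_{2b})$. By \eqref{Eq:Ops}, the functions
$U_k=\one_{B_b}\sum_{j\ge k}b_j$ form a sequence in $\cX$.

\step{Step 3: summation.}
We conclude with the splitting used by Hairer and Labb\'e~\cite[Sec.~2.3]{HL} to recover a modelled
distribution from its local averages. Let $x,y\in B_b$ be points of approximate continuity of $u$ at
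which $U_0$ is finite, and assume that $|x-y|\le r_k$. By \eqref{Eq:Value},
\[
u(y)-P_{x,k}(y)=\sum_{j\ge k}(P_{y,j+1}-P_{y,j})(y)+(P_{y,k}-P_{x,k})(y)\;.
\]
Using \eqref{Eq:Iterate} and \eqref{Eq:Compare}, we deduce that
\begin{equation}\label{Eq:Pointwise}
|u(y)-P_{x,k}(y)|\lesssim U_k(x)+U_k(y)\;.
\end{equation}
In cases (a) and (b), this gives $\osc_{r_k}u\lesssim U_k+\fint_{B(\cdot,r_k)}U_k$ almost everywhere on
$\Omega=B_b$. Hence $u\in X(B_b)$ by \eqref{Eq:Ops} and \eqref{Eq:Osc}.

In case (c), the $P_{x,k}$ are constants, so that $|u(y)-u(x)|\lesssim U_k(x)+U_k(y)$. The difference
quotients of $u$ are then bounded in $L^p(B_{b/2})$, and uniformly integrable if $X=W^{1,1}$. By weak
compactness, $u\in X(B_{b/2})$.
\end{proof}

\section{Non-uniform families of curves}\label{Sec:Lusin}

We now drop the bounds on the Jacobians, as well as the continuity of the foliations. A
\textit{family of $C^m$ curves} is a Borel map $\Gamma\colon[0,1]\times W\to\R^d$, where $W$ is a
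standard Borel space with a finite measure $\nu$, such that every $\Gamma(\cdot,w)$ is of class $C^m$.
We assume that the image of $dt\otimes\nu$ has a density $\rho$, and that
$\partial_t\Gamma=V\circ\Gamma$ almost everywhere for some Borel vector field $V$.

We say that $u$ is \textit{Lusin-$C^s$} on a set $E$ if there are countably many functions of class
$C^s$ on the ambient space such that, at almost every point of $E$, $u$ agrees with one of them. If
$|E|<\infty$, this amounts to saying that $u$ agrees with a single $C^s$ function outside a subset of
arbitrarily small measure, as one sees by gluing over disjoint compact sets.

\begin{theorem}\label{Th:Lusin}
Let $s\in(0,m)\setminus\N$ and let $\Gamma_1,\dots,\Gamma_d$ be families of $C^m$ curves. Let $E$ be a
Borel set on which the densities $\rho_i$ are positive and the vector fields $V_i$ are linearly
independent. Then $u\colon\R^d\to\R$ is Lusin-$C^s$ on $E$ if and only if, for every $i$ and almost
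every $w$, the function $u\circ\Gamma_i(\cdot,w)$ is Lusin-$C^s$ on $\{t:\Gamma_i(t,w)\in E\}$.
\end{theorem}

\begin{proof}
The condition is necessary because the preimage of a null set under $\Gamma_i$ is null. For the
converse, we fix $\gamma\in(s,m)$ and $K=1$, which determines $\theta$ and $\eps$. All the radii $r$
below are powers of $\theta$.

\step{Step 1: typical points.}
For every $i$ and $n\ge1$, split $[0,1]\times W_i$ into countably many Borel \textit{pieces}
$Q=J\times W'$, with $J$ an interval, on each of which the derivatives of the curves up to order $m$
are bounded and the velocity stays in a ball of radius $1/n$. This is possible because each curve
has uniformly continuous derivatives. Let $\rho^Q$ be the density of the image of $Q$.

For rational $\eta>0$ and $N\ge1$, let $Q_{\eta,N}$ be the set of $(t,w)\in Q$ such that
$\dist(t,\partial J)>1/N$ and
\[
\inf_{P\in\cP}\fint_{-r}^r1\wedge\frac{|u(\Gamma_i(t+\tau,w))-P(\tau)|}{Nr^s}\,d\tau\le\eta
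\qquad\text{for all }r<1/N\;.
\]
If $t$ is interior to $J$ and is a density point of a set on which $u\circ\Gamma_i(\cdot,w)$ agrees with
a $C^s$ function, then $(t,w)\in Q_{\eta,N}$ for large $N$, by Taylor's formula. Thus the sets
$Q_{\eta,N}$ increase with $N$ and cover almost all of $Q\cap\Gamma_i^{-1}E$. The density
$\rho^Q_{\eta,N}$ of the image of $Q\setminus Q_{\eta,N}$ therefore decreases to $0$ almost everywhere
on $E$.

Consequently, almost every $x\in E$ has the following properties. It is a point of approximate
continuity of $u$ and a Lebesgue point of all these densities. For all $Q$ and $\eta$, we have
$\rho^Q_{\eta,N}(x)\to0$. Finally, for all $i$ and $n$, there is a piece with $\rho^Q(x)>0$ whose
velocities are within $2/n$ of $V_i(x)$. We fix such a point $x$.

\step{Step 2: expansion at $x$.}
Choose an invertible rational matrix $L$ such that $|LV_i(x)-e_i|<\eps/2$ for all $i$, and work in the
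coordinates given by $L$. For every $i$, select a piece $Q$ with $\rho^Q(x)>0$ on which
$|\partial_t\Gamma_i-e_i|\le\eps$, and multiply $\nu_i$ by a constant so that $\rho^Q(x)=1$.

Given $N$ and $r$, keep those curves of $Q$ that visit $B(x,r/\eps)$ at a time $t$ with
$\dist(t,\partial J)>1/N$, and continue them with velocity $e_i$ outside $J$. Any other visit of such a
curve to the ball occurs within time $3r/\eps$ of $t$. For small $r$, the continuation therefore plays
no role. The discarded curves visit the ball only outside $Q_{\eta,N}$, so that the density of the
remaining ones lies between $\rho^Q-\rho^Q_{\eta,N}$ and $\rho^Q$ on the ball. As $r\to0$, the integral
in the definition of a frame is thus at most $|B_{1/\eps}|\,\rho^Q_{\eta,N}(x)+o(1)$, and
\[
D_{x,r}\Big(\frac u{Nr^s}\Big)\le|B_{1/\eps}|\sum_Q\big(\eta+\rho^Q_{\eta,N}(x)\big)+o(1)\;,
\]
where the sum runs over the $d$ selected pieces.

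Taking $\eta$ small, $N$ large and $r_0$ small, in this order, we can apply
Proposition~\ref{Prop:Iterate} with $G_k=Nr_k^s$. Since $\gamma>s$, we have $b_k=O(r_k^s)$. By
\eqref{Eq:Iterate}, $\partial^\alpha P_k(x)$ converges at rate $r_k^{s-|\alpha|}$ if $|\alpha|<s$, and
is $O(r_k^{s-|\alpha|})$ if $|\alpha|>s$. The limits define a polynomial $P_x$ of degree less than $s$.
Recalling \eqref{Eq:Value}, we find an integer $M$ such that
\begin{equation}\label{Eq:Jet}
P_x(x)=u(x)\;,\qquad\max_\alpha|\partial^\alpha P_x(x)|\le M\;,\qquad
[u-P_x]_{x,r}\le Mr^s\quad\text{for }r\le1/M\;.
\end{equation}

\step{Step 3: extension.}
Let $E_{L,M}$ be the set of points admitting a polynomial as in \eqref{Eq:Jet} in the coordinates given
by $L$. By \eqref{Eq:Compare}, nearby points $x,y$ of this set satisfy
\[
|\partial^\alpha(P_x-P_y)(y)|\lesssim M|x-y|^{s-|\alpha|}\;,\qquad|\alpha|<s\;.
\]
The polynomials extend by continuity to the closure of $E_{L,M}$, with the same bounds. Whitney's
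extension theorem~\cite[Ch.~VI, Thm~4]{Stein} provides a function of class $C^s$ that agrees with $u$ on
$E_{L,M}$. These countably many sets cover almost all of $E$.
\end{proof}

\section{Failure of the Hopf argument for three foliations}\label{Sec:Example}

Let $\T=\R/\Z$. The following result shows that bounded Jacobians cannot be replaced by absolute
continuity in Theorem~\ref{Th:Main} and Corollary~\ref{Cor:Hopf}.

\begin{theorem}\label{Th:Example}
There are three absolutely continuous foliations of $\T^3$ by circles, with charts of class $C^\infty$
and everywhere independent tangent lines, and a Borel set $A$ with $0<|A|<1$, such that for each of the
three foliations $A$ agrees up to a null set with a union of leaves.
\end{theorem}

We modify the foliations in turn, so that a union of leaves of one of them almost coincides with the
set produced at the previous step. To preserve absolute continuity, the modifications have to take
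place on sets that meet every surface in a small area.

We start with some notation. Given $i\in\{1,2,3\}$, we write the points of $\T^3$ as $(t,w)$ with
$t=x_i$ and $w\in\T^2$, and we set $\varpi(t,w)=w$. A smooth diffeomorphism of $\T^3$ is \textit{of type
$i$} if it has the form $H(t,w)=(t,h(t,w))$ with $|\partial_th|<1/10$. We write $Z^\delta$ for the
closed $\delta$-neighbourhood of a set $Z$.

Let $\cS_n$ be the set of maps $\sigma$ from $[0,1]^2$ to $\T^3$ that parametrise a translate of a graph
over a coordinate plane, where the gradient of the graphed function is bounded by $n$ and
$n$-Lipschitz. We set
\[
\|Z\|_n=\sup_{\sigma\in\cS_n}|\sigma^{-1}(Z)|\;.
\]
This quantity is subadditive, non-decreasing in $n$, and at least $|Z|$. Since $\cS_n$ is compact in
$C^1$, we have
\begin{equation}\label{Eq:Content}
\lim_{\delta\to0}\|Z^\delta\|_n=\|Z\|_n\qquad\text{for compact }Z\;.
\end{equation}

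\begin{lemma}\label{Lemma:Thin}
Let $H$ be of type $i$ and let $n\ge1$. For all small $\varrho>0$, the following holds.
\begin{enumerate}
\item Let $\Sigma=H'(\T\times C)$, where $H'$ is of type $i$ and $C$ is a circle. If all the slices
$\{t=\mathrm{const}\}$ of $H^{-1}(\Sigma)$ are circles of radius at most $\varrho$, then $\|\Sigma\|_n=0$.
\item For every $\eta>0$, there are finitely many disjoint closed discs of radius at most $\varrho$ in
$\T^2$ such that the complement $R$ of their interiors satisfies $\|H(\T\times R)\|_n\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slices of $\Sigma$ have curvature at least $c/\varrho$, with $c>0$ depending only on $H$. The
surface $\Sigma$ is tangent to $\partial_tH'$, so its unit normal has $i$-th component at most $1/10$ in
absolute value. Its second fundamental form therefore has norm at least $c/(2\varrho)>n$ everywhere.
On the other hand, if $\sigma\in\cS_n$, then $\sigma$ and $\Sigma$ have the same tangent plane and the
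same second fundamental form at almost every point of $\sigma^{-1}(\Sigma)$. This set is thus null.

For the second assertion, consider the closed discs of radius $2/5$ centred on $\Z^2$ and those of
radius $1/4$ centred on $\Z^2+(\frac12,\frac12)$. They are disjoint, and every line meets the interior
of one of them. By compactness, there is $L$ such that every segment of length $L$ contains a point at
distance at least $1/L$ from their complement. Scale this pattern by $1/N$ and project it to $\T^2$.

The maps $\varpi\circ H^{-1}\circ\sigma$, $\sigma\in\cS_n$, form a compact subset of $C^1$ and their
differentials never vanish. Hence there are $L',c'>0$ such that, for large $N$, every square in
$[0,1]^2$ with side between $L'/N$ and $2L'/N$ has a proportion at least $c'$ of its area mapped into the
open scaled discs. Indeed, some segment in the middle of the square is mapped within $o(1/N)$ of a
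segment of length $L/N$, and the maps are uniformly Lipschitz.

Now let $R$ be the complement of the interiors of finitely many disjoint closed discs of radius at
most $\varrho$. Let $R'$ be obtained by also removing the interiors of the scaled discs that lie in the
interior of $R$. Tiling $[0,1]^2$ by squares as above, we get
\[
\|H(\T\times R')\|_n\le(1-c')\,\|H(\T\times R^{C/N})\|_n+\|H(\T\times(\partial R)^{1/N})\|_n\;.
\]
By \eqref{Eq:Content} and the first assertion, the right hand side tends to
$(1-c')\|H(\T\times R)\|_n$. Starting from $R=\T^2$, we conclude after finitely many steps.
\end{proof}

\begin{lemma}\label{Lemma:Adapt}
Let $H$ be of type $i$, let $S\subset\T^2$ be compact, and set $B=H(\T\times S)$. Let $A\subset\T^3$ be
compact with $\|\partial A\|_n=0$, and let $U$ be an open neighbourhood of
$Y=\overline{A\triangle B}\cup\partial B$. For every $\eta>0$, there are $H'$ of type $i$ and a compact
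set $S'$ such that, with $B'=H'(\T\times S')$:
\begin{enumerate}
\item $H'^{-1}=H^{-1}$ outside $U$, the uniform distance between $H'^{-1}$ and $H^{-1}$ is at most
$\eta$, and so is that between $\partial_t^jH'$ and $\partial_t^jH$ for $0\le j\le n$;
\item $\|\overline{A\triangle B'}\|_n\le\eta$ and $\|\partial B'\|_{n+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\partial A\subset Y$. Choose $\delta$ such that $Y^{2\delta}\subset U$ and
$\|(\partial A)^{2\delta}\|_n\le\eta/3$, and a smooth function $\psi\colon\T^3\to[0,1]$ equal to
$\one_A$ outside $(\partial A)^\delta$. For a small $\varrho$, take discs as in Lemma~\ref{Lemma:Thin}
with $\|H(\T\times R)\|_n\le\eta/3$. For each of these discs $D$, with centre $c$ and radius
$\varrho_D$, set
\[
\chi_D(t)=\big|\psi(H(t,c))-\one_S(c)\big|\;.
\]
This is a smooth function with values in $[0,1]$, whose derivatives are bounded uniformly in $D$.

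Let $\zeta\in(0,\frac12)$ and let $g$ be an increasing diffeomorphism of $[0,1]$, equal to the identity
near both endpoints, with $g(\zeta)=1-\zeta$. Write the points of $D$ as $c+\varrho_D\,r\omega$ with
$r\in[0,1]$ and $|\omega|=1$. We define a diffeomorphism $G$ of $\T^3$ which is the identity on
$\T\times R$ and which, on each $\T\times D$, preserves $t$ and $\omega$ and acts by
\[
r\mapsto(1-\chi_D(t))\,r+\chi_D(t)\,g(r)\;.
\]
We set $H'=H\circ G$. The set $S'$ consists of the annulus $\{r\ge\zeta\}$ in each disc with $c\in S$,
and of the small disc $\{r\le\zeta\}$ in each of the others.

All the $t$-derivatives of $G-\mathrm{id}$ are $O(\varrho)$, uniformly in $\zeta$. For $\varrho$ small,
$H'$ is therefore of type $i$, the distances in the first assertion are at most $\eta$, and the sets
$H(\{t\}\times D)$ have diameter at most $\delta$. If $\chi_D(t)\ne0$, then $H(t,c)\in Y^\delta$. Thus $G$
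is the identity outside $H^{-1}(U)$, which proves the first assertion. Moreover,
$\|\partial B'\|_{n+1}=0$ by Lemma~\ref{Lemma:Thin}.

Consider a point $y=H(t,w)\notin(\partial A)^{2\delta}$ with $w\in D$ and $\zeta<r<1-\zeta$. Then
$\psi(H(t,c))=\one_A(y)$, so that $\chi_D(t)\in\{0,1\}$. If $\chi_D(t)=0$, then $G$ fixes $(t,w)$ and
$\one_{B'}(y)=\one_S(c)=\one_A(y)$. If $\chi_D(t)=1$, then $G^{-1}(t,w)$ lies in $\{r<\zeta\}$ and
$\one_{B'}(y)=1-\one_S(c)=\one_A(y)$. Consequently,
\[
\overline{A\triangle B'}\subset(\partial A)^{2\delta}\cup H\big(\T\times(R\cup F)^{\zeta\varrho}\big)\;,
\]
where $F$ is the finite set of centres. As $\|H(\T\times F)\|_n=0$, we conclude from
\eqref{Eq:Content} by taking $\zeta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Example}]
\textit{Step 1: construction.}
We define diffeomorphisms $H_n$ of type $n$ modulo $3$ and sets $A_n=H_n(\T\times S_n)$ with
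$\|\partial A_n\|_{n+1}=0$. Let $H_1=H_2=H_3=\mathrm{id}$ and $S_1=S_2=\emptyset$. Let $S_3$ be a finite
union of disjoint closed discs, with total area between $1/3$ and $2/3$, which are small enough for
$\|\partial A_3\|_4$ to vanish.

For $n\ge4$, we obtain $H_n$ and $S_n$ from Lemma~\ref{Lemma:Adapt} with $H=H_{n-3}$, $S=S_{n-3}$,
$A=A_{n-1}$, and with parameters $U_n$ and $\eta_n$ chosen as follows. For $n=4,5$, take $U_n=\T^3$ and
$\delta_n=1$. For $n\ge6$, the set $Y$ of the lemma satisfies $\|Y\|_{n-2}\le\eta_{n-1}+\eta_{n-2}$. By
\eqref{Eq:Content}, we can choose $U_n\supset Y$ and $\delta_n\in(0,\delta_{n-1}]$ such that
$\|U_n^{\delta_n}\|_{n-2}\le2(\eta_{n-1}+\eta_{n-2})$. We then set
$\eta_n=2^{-n}\delta_nM_{n-1}^{-2}$, where $M_n\ge1$ is the largest Lipschitz constant of
$H_1^{-1},\dots,H_n^{-1}$. Thus
\begin{equation}\label{Eq:Un}
\|U_n^{\delta_n}\|_{n-2}\lesssim2^{-n}M_{n-3}^{-2}\;,\qquad\sum_{j\ge n}\eta_j\le\delta_n\;.
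\end{equation}

\step{Step 2: the limit.}
Since $|A_n\triangle A_{n-1}|\le2^{-n}$, the sets $A_n$ converge in measure to a set $A$ with
$|A\triangle A_3|\le1/8$, so that $0<|A|<1$. From now on, we fix $i$ and restrict $n$ to its class modulo
$3$. The maps $H_n$, their $t$-derivatives and their inverses converge uniformly. The limit
$\Psi(t,w)=(t,h(t,w))$ is a homeomorphism with continuous $t$-derivatives of all orders, and
$|\partial_th|\le1/10$. The circles $\Psi(\T\times\{w\})$ form the $i$-th foliation, and the three
tangent lines are independent.

We have $\Psi^{-1}=H_n^{-1}$ outside $\bigcup_{j>n}U_j$, a set of volume $O(2^{-n})$. Hence
$|A\triangle\Psi(\T\times S_n)|\lesssim2^{-n}$. By the Borel--Cantelli lemma, $A$ agrees up to a null set
with $\Psi(\T\times\limsup_nS_n)$, which is a union of leaves.

\step{Step 3: absolute continuity.}
Every $C^2$ transversal is locally parametrised by a map $\sigma$ in some $\cS_{n_0}$. Set
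$\ell_\sigma=\varpi\circ\Psi^{-1}\circ\sigma$. By \eqref{Eq:Un}, $\sum_n|\sigma^{-1}(U_n)|<\infty$. Cover
$\sigma^{-1}(U_n)$ by squares of a grid of mesh comparable to $\delta_n$, all of them contained in
$\sigma^{-1}(U_n^{\delta_n})$. Since $\Psi^{-1}$ is within $\delta_n$ of $H_{n-3}^{-1}$, the image of each
square under $\ell_\sigma$ has diameter $\lesssim M_{n-3}\delta_n$. For large $n$, we deduce that
\[
\big|\ell_\sigma(\sigma^{-1}(U_n))\big|\lesssim M_{n-3}^2\,|\sigma^{-1}(U_n^{\delta_n})|\lesssim2^{-n}\;,
\]
with constants depending on $\sigma$. Hence both $\limsup_n\sigma^{-1}(U_n)$ and its image under
$\ell_\sigma$ are null.

At every other point, $\ell_\sigma$ agrees with $\varpi\circ H_n^{-1}\circ\sigma$ for all large $n$. On a
compact set where $\sigma$ is transverse to the foliation, these maps are local $C^1$ diffeomorphisms
for large $n$, because the tangent fields $\partial_tH_n\circ H_n^{-1}$ converge uniformly. On such a set,
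images and preimages of null sets under $\ell_\sigma$ are therefore null. Finally, a holonomy between two
transversals $\sigma$ and $\sigma'$ maps any set $Z$ into $\ell_{\sigma'}^{-1}(\ell_\sigma(Z))$, so it
preserves null sets.
\end{proof}

\end{document}
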